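\documentclass[journal,10pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the existence of perfect codes in Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath
We give a short proof of Krotov's theorem that the Doob graph $D(m,n)$
has a $1$-perfect code exactly when $6m+3n+1$ is a power of $2$.
The proof uses one elementary rule for adding syndromes twice, first in
$\ZZ_4^2$ and then in $\FF_4^k$, and it partitions the whole graph into
$1$-perfect codes.
\end{abstract}

\section{Introduction}

Reducing the Eisenstein--Jacobi integers modulo $4$ and modulo $2$ turns
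the triangular grid into the Shrikhande graph and the complete graph
$K_4$, respectively \cite{Kro16}. The Doob graph $D(m,n)$ has $m$
Cartesian factors of the first kind and $n$ of the second. It shares its
intersection array with the Hamming graph $H(2m+n,4)$, so the usual
algebraic restrictions on codes are the same for the two graphs.
Constructions, however, do not pass automatically from one to the other.

In this paper, we reprove the theorem of Krotov \cite{Kro20} that the
sphere-packing condition is sufficient for $D(m,n)$ to have a
$1$-perfect code. The proof is self-contained, and the only finite
verification in it concerns the $15$ nonzero elements of $\ZZ_4^2$.
The theorem is not new, and neither are the codes (see
Remark~\ref{r:same}). Our contribution is a simpler argument.

The theorem belongs to the study of perfect codes in distance-regular
graphs. For Hamming graphs over prime-power alphabets, the possible
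parameters were determined in \cite{Tiet73,ZL73}. For Grassmann and
bilinear forms graphs, nontrivial perfect codes were excluded in
\cite{Chihara87}, and a simpler proof followed in \cite{MarZhu95}.
Their nonexistence in Johnson graphs is the subject of the recent
preprint \cite{EZZ26}.

For Doob graphs, Koolen and Munemasa \cite{KM00} excluded nontrivial
$e$-perfect codes with $e\ge2$ and found $1$-perfect codes in $D(2,1)$
and $D(1,3)$. The parameters of linear and additive $1$-perfect codes
were determined in \cite{Kro16,SHK19}. The paper \cite{Kro16} also
adapts the product construction of Phelps and Mollard
\cite{Phelps84,Mollard86}, which covers about two thirds of the
admissible pairs $(m,n)$. The general case was settled in \cite{Kro20},
and Bespalov \cite{Bes23} used that result in his work on multifold
perfect codes. A further source on codes in Doob graphs is the chapter
\cite{BK25}. We have not seen its text, and our comparisons are with the
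papers listed above.

\section{Definitions}

We write a pair $(x_1,x_2)\in\ZZ_4^2$ as $x_1x_2$ and put
\begin{align*}
S&=\{10,\,30,\,01,\,03,\,11,\,33\},\\
R&=\{10,\,20,\,30,\,01,\,02,\,03\}.
\end{align*}
The \emph{Shrikhande graph} $\Sh$ has vertex set $\ZZ_4^2$, with $x$
and $y$ adjacent when $y-x\in S$. The same definition with $R$ in place
of $S$ gives $K_4\times K_4$. Here $\times$ is the \emph{Cartesian
product}: a neighbor of a tuple is obtained by replacing exactly one
entry by one of its neighbors. The graph $D(m,n)=\Sh^m\times K_4^n$ has
$4^{2m+n}$ vertices and degree $6m+3n$. It is called a \emph{Doob graph}
if $m>0$.

A set of vertices is an \emph{$e$-perfect code} if it meets each ball of
radius $e$ in a single vertex. It is \emph{nontrivial} if $e\ge1$ and it
has more than one element. By \emph{lines} and \emph{planes} in
$\FF_4^k$ we mean subspaces of dimension $1$ and $2$ over the field
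$\FF_4=\{0,1,\xi,\xi^2\}$.

Let $X$ be a subset of an abelian group $A$. A function $f$ from the
vertices of a graph to $A$ is an \emph{$X$-map} if, for every vertex
$x$, the difference $f(y)-f(x)$ runs exactly once through $X$ as $y$
runs through the neighbors of $x$. One may think of $f(x)$ as the
syndrome of $x$, but $f$ is not required to be additive. For example,
the identity is an $S$-map of $\Sh$ and an $R$-map of $K_4\times K_4$.
Any bijection from the vertices of $K_4$ to a subgroup $B$ of order $4$
is a $(B\setminus\{0\})$-map.

\section{Construction}

The proof in \cite{Kro20} transforms a Hamming code, four coordinates at
a time. It builds six auxiliary codes of length $4$, finds their
distances, and studies how their cosets are related to each other and to
the Hamming code. It then corrects an error case by case and finishes by
counting. We keep two ideas from that proof: grouping the factors into
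$D(2,0)$ and $D(1,2)$, and using a bijection that respects cosets.
However, we construct only a syndrome function, and none of the steps
just listed is then needed. The reason is that, when $|A|=16$ and $B$ is
a subgroup of order $4$, the notion of an $(A\setminus B)$-map depends
only on the partition of $A$ into four cosets. So the group can be
changed in the middle of the construction.

The other ingredients are known as well. Lemma~\ref{l:sum} is the
classical check-matrix argument, used for partitions of groups in
\cite{HS72}; for related statements on graph coverings, see
\cite[Sec.~4.1]{BKMTV21}. The partitions of $\ZZ_4^2$ in
Lemma~\ref{l:block} underlie the additive constructions in
\cite[Secs.~2 and~5]{Kro16}. The maps in that lemma are the
$2$-multipartite perfect colorings of \cite[Sec.~2.3]{Bes23}. There they
are deduced from the existence of perfect codes, whereas we obtain them
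directly.

\subsection{Syndromes in $D(2,0)$ and $D(1,2)$}

\begin{lemma}\label{l:sum}
Let $X_1,\ldots,X_p$ be pairwise disjoint subsets of an abelian group,
and let $f_i$ be an $X_i$-map of a graph $G_i$, $i=1,\ldots,p$. Then
\[
f(x_1,\ldots,x_p)=f_1(x_1)+\cdots+f_p(x_p)
\]
is an $(X_1\cup\cdots\cup X_p)$-map of $G_1\times\cdots\times G_p$.
\end{lemma}

\begin{proof}
Replacing $x_i$ by a neighbor $y_i$ adds $f_i(y_i)-f_i(x_i)$ to the sum,
and this difference runs once through $X_i$.
\end{proof}

\begin{lemma}\label{l:block}
Let $A$ be any abelian group of order $16$, and let $B$ be any subgroup
of order $4$. Each of the graphs $D(2,0)$ and $D(1,2)$ has an
$(A\setminus B)$-map.
\end{lemma}

\begin{proof}
Arrange nine elements of $\ZZ_4^2$ as follows:
\begin{equation}\label{eq:table}
\begin{array}{cc|c}
10&30&20\\
01&03&02\\ \hline
11&33&22
\end{array}
\end{equation}
The first two columns form $S$, and the last column together with $00$
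is a subgroup $B_S$. The first two rows form $R$, and the last row
together with $00$ is a subgroup $B_R$. The six nonzero elements missing
from \eqref{eq:table} form the set
\[
T=\{32,12,21,23,13,31\}=\{\pm a,\pm b,\pm(a+b)\},
\]
where $a=32$ and $b=21$. The homomorphism $(x_1,x_2)\mapsto x_1a+x_2b$
takes $S$ bijectively onto $T$, so it is a $T$-map of $\Sh$. Add to it
the identity map of $\Sh$ or of $K_4\times K_4$. By Lemma~\ref{l:sum},
\begin{equation}\label{eq:g}
g(x_1,x_2,x_3,x_4)=x_1a+x_2b+(x_3,x_4)
\end{equation}
is a $(T\cup S)$-map of $D(2,0)$ and a $(T\cup R)$-map of $D(1,2)$.
In each case it is a $(\ZZ_4^2\setminus B_0)$-map, with $B_0=B_S$ or
$B_0=B_R$, respectively.

Thus $g$ takes the neighbors of $x$ bijectively onto the complement of
the coset $g(x)+B_0$. Choose any bijection $\beta\colon\ZZ_4^2\to A$ that
takes the four cosets of $B_0$ onto the four cosets of $B$. Then
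$\beta\circ g$ takes the neighbors of $x$ bijectively onto the
complement of $\beta(g(x))+B$. Hence it is an $(A\setminus B)$-map.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Let $m,n\ge0$ be integers with $N=2m+n\ge1$. The following are
equivalent:
\begin{itemize}
\item[\rm(a)] $D(m,n)$ has a $1$-perfect code;
\item[\rm(b)] $6m+3n+1$ is a power of $2$;
\item[\rm(c)] $N=(4^k-1)/3$ for some positive integer $k$;
\item[\rm(d)] $D(m,n)$ can be partitioned into $1$-perfect codes.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, the size $3N+1$ of a ball of radius $1$ divides $4^N$,
which gives (b). A power of $2$ congruent to $1$ modulo $3$ is a power
of $4$, so (b) implies (c). Clearly (d) implies (a).

Assume (c). The space $\FF_4^k$ has $N$ lines, and each nonzero vector
lies on exactly one of them. Fix a line $L$. Every other line spans a
plane with $L$, and a plane contains five lines. So the lines other than
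$L$ fall into quadruples, one for each of the planes $P_1,\ldots,P_t$
containing $L$, and $N=4t+1$.

Put $r=\lceil m/2\rceil$. Since $2m\le4t+1$, we have $r\le t$.
Group the Shrikhande factors in pairs. If one is left over, group it
with two copies of $K_4$; these are available because then
$n-2=N-4r\ge1$. This gives
\[
D(m,n)\cong G_1\times\cdots\times G_r\times K_4^{N-4r},
\]
where each $G_i$ is $D(2,0)$ or $D(1,2)$. Correspondingly, the nonzero
vectors of $\FF_4^k$ are partitioned into the sets
\[
P_1\setminus L,\ \ldots,\ P_r\setminus L,\quad
L_1\setminus\{0\},\ \ldots,\ L_{N-4r}\setminus\{0\},
\]
where the $L_j$ are the lines outside the first $r$ quadruples,
including $L$ itself.

By Lemma~\ref{l:block}, $G_i$ has a $(P_i\setminus L)$-map. The $j$th
copy of $K_4$ has an $(L_j\setminus\{0\})$-map. By Lemma~\ref{l:sum},
the sum $f$ of all these maps is an $(\FF_4^k\setminus\{0\})$-map of
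$D(m,n)$. In other words, $f$ takes each value in $\FF_4^k$ exactly once
on every ball of radius $1$. So each of the sets $f^{-1}(v)$,
$v\in\FF_4^k$, is a $1$-perfect code, and (d) holds.
\end{proof}

As in \cite{Kro20}, the classification for all radii follows by adding
the earlier nonexistence result.

\begin{corollary}
For $m\ge1$, nontrivial $e$-perfect codes in $D(m,n)$ exist precisely
when $e=1$ and $6m+3n+1$ is a power of~$2$.
\end{corollary}

\begin{proof}
By \cite[Theorem~3]{KM00}, a Doob graph has no nontrivial $e$-perfect
code with $e\ge2$. For $e=1$, apply Theorem~\ref{th:main}. The codes are
nontrivial because a Doob graph is not complete.
\end{proof}

\section{Concluding remarks}

The two remarks below relate the construction to earlier ones. They are
not used in the proof.

\begin{remark}[the codes of \cite{Kro20}]\label{r:same}
Our argument also proves \cite[Theorem~1]{Kro20} in its explicit form.
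That statement involves the codes
\begin{gather*}
C''=D''=\langle 0123,\,1012\rangle,\qquad C'=C''+\langle 0011\rangle,\\
D'=D''+\langle 0002,\,0020\rangle
\end{gather*}
in $\ZZ_4^4$ and the codes
\[
E''=\langle 1111,\,01\xi\xi^2\rangle,\qquad E'=E''+\langle 0011\rangle
\]
in $\FF_4^4$. Let $\phi\colon\FF_4^4\to\ZZ_4^4$ be any bijection taking
the cosets of $E''$ and $E'$ onto those of $D''$ and $D'$, respectively.
Let $\psi$ do the same for $C''$ and $C'$. Consider the Hamming code
whose check matrix lists the columns with leading entry $1$ in inverse
lexicographic order. In each codeword, apply $\phi$ or $\psi$ to the
$i$th quadruple of coordinates, $i\le r$, according as $G_i$ is $D(2,0)$
or $D(1,2)$. The statement is that the resulting code is $1$-perfect.

Substituting the generators into \eqref{eq:g} and comparing
cardinalities gives
\[
C''=D''=\ker g,\quad C'=g^{-1}(B_R),\quad D'=g^{-1}(B_S).
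\]
Let $L$ be spanned by the last column $(0,\ldots,0,1)$ of the check
matrix. The $i$th quadruple of columns is $(h_i,\xi^2)$, $(h_i,\xi)$,
$(h_i,1)$, $(h_i,0)$ for some nonzero $h_i\in\FF_4^{k-1}$. It spans a
plane $P_i\supset L$ and contributes
\[
s_i(w)=\big((w_1+w_2+w_3+w_4)h_i,\ \xi^2w_1+\xi w_2+w_3\big)
\]
to the syndrome. In the same way, $\ker s_i=E''$ and $s_i^{-1}(L)=E'$.
The conditions on $\phi$ therefore give
$s_i\circ\phi^{-1}=\beta_i\circ g$, where $\beta_i\colon\ZZ_4^2\to P_i$ is
a bijection taking cosets of $B_S$ onto cosets of $L$. The same holds
for $\psi$, with $B_R$. Use these $\beta_i$ in Lemma~\ref{l:block}, and
let each remaining coordinate multiply its column of the check matrix.
Then the code in question is exactly $f^{-1}(0)$.
\end{remark}

\begin{remark}[where additivity is lost]
The bijections $\beta$ are the only nonadditive maps that the
construction needs. Some step of this kind is unavoidable: for instance,
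$D(10,1)$ has no additive $1$-perfect code \cite{Kro16,Kro20}. For
$n=1$, passing to binary digits is enough. Write a vertex of $D(2t,1)$
as $(x_1,\ldots,x_t,z)$, with $x_i\in\ZZ_4^4$ and $z\in\FF_4$. Write
$g(x_i)=u_i+2v_i$ with $u_i,v_i\in\{0,1\}^2$, and regard $u_i$ and $v_i$
as elements of $\FF_4$. Let $h_1,\ldots,h_t$ represent the lines of
$\FF_4^{k-1}$. The bijections $\beta_i(u+2v)=(uh_i,v)$ respect cosets,
so the equations
\[
u_1h_1+\cdots+u_th_t=0,\qquad z=v_1+\cdots+v_t
\]
over $\FF_4$ define a $1$-perfect code in $D(2t,1)$.
\end{remark}

\end{document}
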